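\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}{\textbf}
\newcommand{\ot}{\leftarrow}
\newcommand{\comp}{\circ}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title[The symmetry of higher coverings]{A short proof of the symmetry\\ of higher coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Renaud and Van der Linden characterised the higher coverings in a tower of strongly Birkhoff Galois structures as those cubical extensions which are linked, by a span of discrete fibrations, to a cubical extension in the base subcategory. We give a short proof of their theorem. One implication holds because every discrete fibration is a trivial covering. The other comes from an induction which deals with all extensions and all levels of the tower at once. The base category need only be regular.
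\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this article is to simplify the proof that the \emph{higher coverings} of categorical Galois theory~\cite{Janelidze,EGVdL,Ever2014} are symmetric. These coverings are defined one dimension at a time, so that their definition involves an ordering of the directions of a cube. According to Renaud and Van der Linden~\cite[Theorem~7.13]{RV}, in a tower of strongly Birkhoff Galois structures over a reflection $F_0\colon\C_0\to\B_0$, an $n$-fold extension $A$ is a covering precisely when there is a span of \emph{discrete fibrations}
\[
B\ot T\to A
\]
in which $B$ is an $n$-fold extension with vertices in $\B_0$. Here a discrete fibration is an extension which is a limit cube. The ordering plays no part in this condition.

For higher \emph{extensions}, symmetry is established in~\cite{EGoeVdL}. For coverings in semi-abelian categories it is due to Everaert~\cite{Ever2010}, who uses commutators. The theorem of~\cite{RV} builds on work of Rodelo and Van der Linden on abelianisation~\cite{RVdL}, and was motivated by racks and quandles~\cite{Renaud}, where the Mal'tsev property fails. Its proof first treats double coverings by decomposing three-dimensional cubes, then extends those constructions to extensions between coverings, and finally iterates them. The converse implication relies on a further induction and on the closedness of coverings under quotients.

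We keep from~\cite{RV} the plan of descending the tower one level at a time, by splitting coverings, pulling back and reflecting. What changes is the statement proved by induction. We show that \emph{every} $n$-fold extension $A$, covering or not, receives a discrete fibration $T\to A$ such that the unit $T\to F_jT$ at a prescribed level $j$ is an extension, and that this unit may be taken to be a discrete fibration when $A$ is a covering. The assertion about arbitrary extensions, used in dimension $n-1$, is just what allows us to descend a level in dimension $n$. As a result, double coverings need no separate treatment. For the converse we observe that discrete fibrations are trivial coverings. Neither Barr exactness, effective descent nor closedness under quotients is used. The only result on higher extensions which we quote is the criterion of~\cite{EGoeVdL}, stated below as Proposition~\ref{Criterion}.

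Section~\ref{Section Preliminaries} fixes the setting. Section~\ref{Section Calculus} contains two elementary lemmas on cubes, and Section~\ref{Section Birkhoff} the consequences of the strong Birkhoff condition that we need. In Section~\ref{Section Coverings} we carry out the induction (Proposition~\ref{Key}) and deduce the characterisation (Theorem~\ref{Main Theorem}).

\section{Preliminaries}\label{Section Preliminaries}

Throughout, $\C_0$ is a regular category~\cite{Barr}; this includes the Barr exact categories considered in~\cite{RV}. Thus $\C_0$ has finite limits, and its regular epimorphisms are closed under composition and pullback. Moreover, pulling back along a regular epimorphism reflects both regular epimorphisms and isomorphisms.

\subsection{Higher morphisms}
Write $[n]=\{1,\dots,n\}$. An \defn{$n$-cube} is a contravariant functor $S\mapsto A_S$ from the poset of subsets of $[n]$ to $\C_0$. The $A_S$ are its \defn{vertices} and the elements of $[n]$ its \defn{directions}. A morphism of $n$-cubes $f\colon A\to B$ is identified with the $(n+1)$-cube which has $A_S$ at $S\cup\{n+1\}$ and $B_S$ at $S$. \emph{Pullbacks of cubes are always taken vertex-wise}, and $h^*f$ denotes the pullback of $f$ along $h$.

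The \defn{matching object} of $A$ at $S$ is $M_SA=\lim_{R\subsetneq S}A_R$. A morphism of $n$-cubes $f\colon A\to B$ induces, for each $S\subseteq[n]$, a morphism
\[
m_S(f)\colon A_S\to B_S\times_{M_SB}M_SA,
\]
whose codomain is the matching object of the $(n+1)$-cube $f$ at $S\cup\{n+1\}$. This terminology comes from the theory of Reedy diagrams~\cite[Chapter~5]{Hovey}.

\subsection{Extensions and higher extensions}\label{Subsection Extensions}
Every object of $\C_0$ is a $0$-fold extension, and the $1$-fold extensions are the regular epimorphisms. For $n\geq1$, an $(n+1)$-cube is an \defn{$(n+1)$-fold extension} when, read as a square of $(n-1)$-cubes in its last two directions, its four sides and its comparison morphism to the pullback are $n$-fold extensions. The $n$-fold extensions form a full subcategory $\C_n$ of the category of $n$-cubes. A morphism of $n$-cubes which is an $(n+1)$-fold extension is simply called an \defn{extension}; its domain and codomain lie in $\C_n$.

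\begin{proposition}[{\cite[Proposition~1.16]{EGoeVdL}}]\label{Criterion}
An $n$-cube $A$ is an $n$-fold extension if and only if $A_S\to M_SA$ is a regular epimorphism for each non-empty $S\subseteq[n]$.\qed
\end{proposition}

So being an $n$-fold extension is invariant under permutations of the directions. It follows that all faces of an $n$-fold extension are again extensions; in particular, an extension in $\C_n$ is a regular epimorphism at each vertex.

\subsection{A tower of Galois structures}\label{Subsection Tower}
We assume given a \defn{tower of strongly Birkhoff Galois structures} $(\Gamma_n)_{n\geq0}$ over $\C_0$. What this means for us is that each $\C_n$ has a full replete reflective subcategory $\B_n$, with reflector $F_n$ and unit $\eta^n$, subject to the following conditions.
\begin{enumerate}
\item Each unit $\eta^n_A\colon A\to F_nA$ is an extension.
\item For each extension $f\colon A\to B$ in $\C_n$, both $F_nf$ and the comparison morphism $A\to B\times_{F_nB}F_nA$ are extensions.
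\item The objects of $\B_{n+1}$ are the $\Gamma_n$-coverings.
\end{enumerate}
The extension $f$ is a \defn{trivial $\Gamma_n$-covering} when the comparison morphism in~(2) is invertible. It is a \defn{$\Gamma_n$-covering} when it is \defn{split} by some extension $p\colon P\to B$, which means that $p^*f$ is a trivial covering. Trivial coverings are split by identities, so they are coverings. A \defn{primitive $\Gamma_n$-covering} is an extension between objects of~$\B_n$. It is a trivial covering, hence an object of $\B_{n+1}$.

\subsection{Blocks}\label{Subsection Blocks}
Let $0\leq j\leq n$. The \defn{$j$-blocks} of an $n$-cube $A$ are its faces in the first $j$ directions: the $j$-cubes
\[
A^U\colon S\mapsto A_{S\cup U}\qquad (S\subseteq[j]),
\]
one for each $U\subseteq\{j+1,\dots,n\}$. The $j$-blocks of an object of $\C_n$ lie in $\C_j$, and an extension in $\C_n$ restricts to an extension on each block. For $A$ in $\C_n$ we may therefore apply $F_j$ block by block. This gives an $n$-cube $F_jA$ and a morphism of $n$-cubes
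\[
\eta^j_A\colon A\to F_jA,
\]
natural in $A$. For $j=n$ it is the unit at level $n$, while for $j=0$ it reflects each vertex into $\B_0$. It need not be an extension when $j<n$: see Example~\ref{Quaternions}.

\section{Calculus of extensions and discrete fibrations}\label{Section Calculus}

\begin{definition}[\cite{RV}]
An extension $f\colon A\to B$ in $\C_n$ is a \defn{discrete fibration} (of order $n+1$) when it is a limit $(n+1)$-cube, that is, when $m_{[n]}(f)$ is invertible.
\end{definition}

This property, too, is invariant under permutations of the $n+1$ directions. The next lemma collects standard stability properties; compare~\cite[Proposition~1.6]{EGoeVdL} and~\cite[Sections~3 and~7]{RV}.

\begin{lemma}\label{Calculus}
Let $n\geq0$.
\begin{enumerate}
\item Extensions and discrete fibrations in $\C_n$ both contain the isomorphisms and are closed under composition.
\item Let $h\colon B'\to B$ be a morphism in $\C_n$ and $f\colon A\to B$ a morphism of $n$-cubes. If $f$ is an extension or a discrete fibration, then so is $h^*f$. If $h$ and $h^*f$ are extensions, then so is $f$.
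\item If $x\colon X\to B$ and $e\colon E\to B$ are extensions in $\C_n$, then their pullback square is a discrete fibration $e^*x\to x$ in $\C_{n+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{Criterion}, a morphism of $n$-cubes $f$ with codomain in $\C_n$ is an extension if and only if $m_S(f)$ is a regular epimorphism for all $S\subseteq[n]$.

(1) If $f$ is invertible, then so is each $m_S(f)$. Furthermore, $m_S(g\comp f)$ is $m_S(f)$ followed by a pullback of $m_S(g)$.

(2) Since limits commute with limits, $m_S(h^*f)$ is obtained from $m_S(f)$, seen as a morphism over $B_S$, by change of base along $h_S\colon B'_S\to B_S$. Change of base preserves regular epimorphisms and isomorphisms, and reflects them when $h_S$ is a regular epimorphism.

(3) Exchanging the last two directions turns $(e,e)\colon1_E\to1_B$ into the identity of~$e$, so $(e,e)$ is a discrete fibration. Its pullback along $(x,1_B)\colon x\to1_B$ is $e^*x\to x$.
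\end{proof}

In particular, a pullback of an extension in $\C_n$ stays in $\C_n$, and thus is a pullback there. We also need a cubical form of the familiar construction of a hypercovering which refines given covers~\cite{AM}.

\begin{lemma}\label{Refinement}
Let $0\leq j\leq n$ and let $X$ be in $\C_n$. Suppose an extension $p^U\colon P^U\to X^U$ is given for each $j$-block of $X$. Then there is an extension $e\colon E\to X$ such that each $e^U$ factors through $p^U$.
\end{lemma}
\begin{proof}
We use induction on $n$. If $n=j$, take $e=p^\emptyset$. Otherwise, read $X$ as an extension $x\colon X_\top\to X_\bot$ in direction $n$. Its $j$-blocks are those of $X_\top$ together with those of $X_\bot$. Choose $e_\top\colon E_\top\to X_\top$ and $e_\bot\colon E_\bot\to X_\bot$ by the induction hypothesis, and let $e$ be the composite
\[
e_\bot^*(x\comp e_\top)\longrightarrow x\comp e_\top\xrightarrow{\ (e_\top,1)\ }x.
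\]
The first morphism is an extension by Lemma~\ref{Calculus}(3). So is the second, a square of extensions whose comparison morphism is $e_\top$. The two components of $e$ factor through $e_\top$ and $e_\bot$, respectively.
\end{proof}

\section{Some consequences of the strong Birkhoff condition}\label{Section Birkhoff}

We begin with a version of the argument which derives admissibility from the strong Birkhoff condition; see~\cite[Proposition~2.6]{EGVdL} and~\cite{JK}.

\begin{lemma}\label{Trivial}
Consider a pullback square in $\C_n$
\[
\xymatrix{A\ar[r]^-{u}\ar[d]_-{f}&Y\ar[d]^-{g}\\ B\ar[r]_-{h}&Z}
\]
where $f$ is an extension and $Y$ and $Z$ lie in $\B_n$. Then $f$ is a trivial $\Gamma_n$-covering. If moreover $h=\eta^n_B$, then $u$ is $\eta^n_A$ up to isomorphism.
\end{lemma}
\begin{proof}
Write $u=\bar u\comp\eta^n_A$ and $h=\bar h\comp\eta^n_B$, so that $g\comp\bar u=\bar h\comp F_nf$. Then $\bar u$ and $\bar h$ induce a retraction
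\[
r\colon B\times_{F_nB}F_nA\to B\times_ZY=A
\]
of the comparison morphism of $f$. That comparison is also a vertex-wise regular epimorphism, by~\ref{Subsection Tower}(2). Hence it is invertible, and so is $r$. If $h=\eta^n_B$, then $r$ comes from $\bar u$ by change of base along the vertex-wise regular epimorphism $\eta^n_B$, so that $\bar u$ is invertible.
\end{proof}

\begin{corollary}\label{Trivial Stable}
A pullback of a trivial $\Gamma_n$-covering $t$ along any morphism in $\C_n$ is a trivial $\Gamma_n$-covering.
\end{corollary}
\begin{proof}
It is an extension, and a pullback of $F_nt$.
\end{proof}

The following is known in the semi-abelian case~\cite[Lemma~6.2]{EGVdL}.

\begin{lemma}\label{Reflections Compose}
For each $t$ in $\C_{j+1}$, the morphism $F_j(\eta^{j+1}_t)$ is invertible.
\end{lemma}
\begin{proof}
Since $F_j$ preserves extensions, applying it to domains and codomains reflects $\C_{j+1}$ onto its full subcategory of primitive $\Gamma_j$-coverings. This subcategory is contained in $\B_{j+1}$, so $t$ and $F_{j+1}t$ have the same reflection in it.
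\end{proof}

We come to the first of our two main steps. A special case, that of kernel pair squares in a semi-abelian category, appears in~\cite[Section~3]{AV}.

\begin{proposition}\label{Invariance}
Every discrete fibration $f\colon T\to A$ in $\C_n$ is a trivial $\Gamma_n$-covering. Consequently, $T$ lies in $\B_n$ if and only if $A$ does.
\end{proposition}
\begin{proof}
We use induction on $n$. For $n=0$, a discrete fibration is an isomorphism. For $n\geq1$, let $\bar A$ be the cube obtained from $A$ on replacing the vertex $A_{[n]}$ by $M_{[n]}A$, and define $\bar T$ likewise. By Proposition~\ref{Criterion}, the limit cubes $\bar T$ and $\bar A$ are $n$-fold extensions, so they are discrete fibrations in $\C_{n-1}$. By induction they are trivial $\Gamma_{n-1}$-coverings, hence objects of $\B_n$. The square
\[
\xymatrix{T\ar[r]\ar[d]_-{f}&\bar T\ar[d]\\ A\ar[r]&\bar A}
\]
is a pullback: at $[n]$ its comparison morphism is $m_{[n]}(f)$, and at the other vertices its horizontal arrows are identities. By Lemma~\ref{Trivial}, $f$ is a trivial covering.

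Thus $\eta^n_T$ is the pullback of $\eta^n_A$ along the extension $F_nf$, and one of these units is invertible exactly when the other is.
\end{proof}

\section{Higher coverings}\label{Section Coverings}

\begin{definition}[\cite{RV}]
An $n$-fold extension $A$ is a \defn{symmetric covering} when there is a span of discrete fibrations $B\ot T\to A$ of order $n+1$, where $B$ is an $n$-fold extension all of whose vertices lie in $\B_0$.
\end{definition}

Given a covering $A$, we shall find such a span with $B=F_0T$. The difficulty is to make $\eta^0_T$ an extension, which may fail for $T=A$.

\begin{example}\label{Quaternions}
Consider the tower induced by abelianisation of groups~\cite{EGVdL}. Let $Q$ be the quaternion group of order $8$ and $Z$ its centre. The kernel pair square $A$ of $Q\to Q/Z$ lies in $\B_2$ by Proposition~\ref{Invariance}, and $A_{[2]}\cong Q\times Z$ has order $16$. The vertex of $F_0A$ at $[2]$ has order $8$, and its other three vertices are $Q/Z$. So the codomain of $m_{[2]}(\eta^0_A)$ has order $8\cdot16/4=32$, and $\eta^0_A$ is not an extension.
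\end{example}

The second main step overcomes this difficulty for all extensions at once.

\begin{proposition}\label{Key}
Let $0\leq j\leq n$ and let $A$ be an $n$-fold extension. There is a discrete fibration $T\to A$ such that $\eta^j_T\colon T\to F_jT$ is an extension. If $A$ lies in $\B_n$, then $T$ may be chosen so that $\eta^j_T$ is a discrete fibration.
\end{proposition}
\begin{proof}
We use induction on $n-j$, for all $n$ simultaneously. If $j=n$, take $T=A$: the unit $\eta^n_A$ is an extension, and it is invertible when $A$ is in $\B_n$.

Now let $j<n$. The case $(j+1,n)$ gives a discrete fibration $T\to A$ such that
\[
u=\eta^{j+1}_T\colon T\to X=F_{j+1}T
\]
is an extension, and a discrete fibration if $A$ is in $\B_n$. Read $X$ as an extension $x\colon X_\top\to X_\bot$ in direction $j+1$, keeping the other directions in their order. The restrictions $x^U\colon X_\top^U\to X_\bot^U$ of $x$ to the $j$-blocks are the $(j+1)$-blocks of $X$, so they are $\Gamma_j$-coverings. Choose extensions $p^U\colon P^U\to X_\bot^U$ which split them.

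\emph{Splitting.} Lemma~\ref{Refinement} gives an extension $D\to X_\bot$ whose $j$-blocks factor through the $p^U$. The case $(j,n-1)$, applied to $D$, gives a discrete fibration $E\to D$ such that $\eta^j_E$ is an extension. Let $e\colon E\to X_\bot$ be the composite, and put $x'=e^*x$. Write $X'$ for the $n$-fold extension which is $x'$ in direction $j+1$. By Lemma~\ref{Calculus}(3), $X'\to X$ is a discrete fibration. Since $e^U$ factors through $p^U$, each $(x')^U$ is a trivial $\Gamma_j$-covering by Corollary~\ref{Trivial Stable}.

\emph{Reflecting.} This last fact says that the square
\[
\xymatrix{X'_\top\ar[r]\ar[d]_-{x'}&F_jX'_\top\ar[d]^-{F_jx'}\\ E\ar[r]_-{\eta^j_E}&F_jE}
\]
is a pullback. As $\eta^j_E$ and $x'$ are extensions, so is $F_jx'$, by Lemma~\ref{Calculus}(2). By Lemma~\ref{Calculus}(3), the square is then a discrete fibration. Up to the order of the directions, it is $\eta^j_{X'}\colon X'\to F_jX'$.

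\emph{Pulling back.} Put $T'=X'\times_XT$, as in the diagram
\[
\xymatrix@C=3em{&T'\ar[r]\ar[d]_-{u'}&T\ar[d]^-{u}\ar[r]&A\\ F_jX'&X'\ar[l]^-{\eta^j_{X'}}\ar[r]&X.}
\]
By Lemma~\ref{Calculus}, all horizontal arrows are discrete fibrations, hence so is $T'\to A$. By the same lemma, $\eta^j_{X'}\comp u'$ is an extension, and a discrete fibration if $A$ is in $\B_n$. It remains to identify this composite with $\eta^j_{T'}$.

The $(j+1)$-blocks of $X'$ and $X$ lie in $\B_{j+1}$, and $u$ is the unit at level $j+1$. So Lemma~\ref{Trivial} applies to each $(j+1)$-block of the pullback square, and shows that $u'$ is $\eta^{j+1}_{T'}$ up to isomorphism. By Lemma~\ref{Reflections Compose}, $F_ju'$ is invertible. Since $F_ju'\comp\eta^j_{T'}=\eta^j_{X'}\comp u'$, the discrete fibration $T'\to A$ has the required properties.
\end{proof}

\begin{theorem}\label{Main Theorem}
In a tower of strongly Birkhoff Galois structures over a regular category, the following are equivalent for any $n\geq1$ and any $n$-fold extension $A$:
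\begin{enumerate}
\item[(i)] $A$ is a $\Gamma_{n-1}$-covering;
\item[(ii)] there is a discrete fibration $T\to A$ such that $\eta^0_T\colon T\to F_0T$ is a discrete fibration;
\item[(iii)] $A$ is a symmetric covering.
\end{enumerate}
In particular, whether an $n$-cube is a covering does not depend on the direction in which it is read as an arrow between $(n-1)$-cubes.
\end{theorem}
\begin{proof}
The case $j=0$ of Proposition~\ref{Key} shows that (i) implies (ii). Taking $B=F_0T$, we see that (ii) implies (iii).

Suppose that $B\ot T\to A$ is a span as in (iii). Every $m$-fold extension with vertices in $\B_0$ lies in $\B_m$: this is clear for $m=0$, and for $m\geq1$ it is, by induction, a primitive $\Gamma_{m-1}$-covering. So $B$ lies in $\B_n$. By Proposition~\ref{Invariance}, so does $T$, and then so does $A$. This is (i).

Finally, a permutation of $[n]$ carries a span as in (iii) to another such span. Hence (i) is invariant under all permutations of the directions.
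\end{proof}

\begin{thebibliography}{99}

\bibitem{AV}
F.~Afsa and T.~Van~der Linden, \emph{Higher \v{C}ech derived functors via Galois theory}, preprint arXiv:2610.32507, 2026.

\bibitem{AM}
M.~Artin and B.~Mazur, \emph{Etale homotopy}, Lecture Notes in Math., vol.~100, Springer, 1969.

\bibitem{Barr}
M.~Barr, P.~A. Grillet, and D.~H. van Osdol, \emph{Exact categories and categories of sheaves}, Lecture Notes in Math., vol.~236, Springer, 1971.

\bibitem{Ever2010}
T.~Everaert, \emph{Higher central extensions and Hopf formulae}, J.~Algebra \textbf{324} (2010), 1771--1789.

\bibitem{Ever2014}
T.~Everaert, \emph{Higher central extensions in Mal'tsev categories}, Appl. Categ. Structures \textbf{22} (2014), 961--979.

\bibitem{EGoeVdL}
T.~Everaert, J.~Goedecke, and T.~Van~der Linden, \emph{Resolutions, higher extensions and the relative Mal'tsev axiom}, J.~Algebra \textbf{371} (2012), 132--155.

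\bibitem{EGVdL}
T.~Everaert, M.~Gran, and T.~Van~der Linden, \emph{Higher Hopf formulae for homology via Galois Theory}, Adv. Math. \textbf{217} (2008), 2231--2267.

\bibitem{Hovey}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr., vol.~63, Amer. Math. Soc., 1999.

\bibitem{Janelidze}
G.~Janelidze, \emph{What is a double central extension? (The question was asked by Ronald Brown)}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{32} (1991), 191--201.

\bibitem{JK}
G.~Janelidze and G.~M. Kelly, \emph{Galois theory and a general notion of central extension}, J.~Pure Appl. Algebra \textbf{97} (1994), 135--161.

\bibitem{Renaud}
F.~Renaud, \emph{Higher coverings of racks and quandles}, Parts I and II, arXiv:2007.03385 and arXiv:2101.01957.

\bibitem{RV}
F.~Renaud and T.~Van~der Linden, \emph{A symmetric approach to higher coverings in categorical Galois theory}, arXiv:2206.00949, 2022.

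\bibitem{RVdL}
D.~Rodelo and T.~Van~der Linden, \emph{Higher central extensions and cohomology}, Adv. Math. \textbf{287} (2016), 31--108.

\end{thebibliography}

\end{document}
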